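\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\curl}{curl}
\newcommand{\BR}{\mathbb R}
\newcommand{\sph}{\mathbf S^1}
\newcommand{\bF}{\mathbf F}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dbar}{\overline\partial}

\title{On the range of the attenuated Doppler transform\\ with bounded measurable attenuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the range of the attenuated Doppler transform in a bounded convex planar domain, for any real, bounded, measurable attenuation. It is given by weighted moment conditions and one equation for the zero-th Fourier mode. Necessity and sufficiency hold in the same Sobolev spaces, with an optimal upper limit on the index. For a smooth attenuation without zeros the moment conditions alone characterize the range, for tensor fields of every positive order.
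\end{abstract}

\section{Introduction}

The range of the Radon transform of compactly supported functions is described by evenness and the moment conditions of Helgason and Ludwig \cite{helgason,ludwig}. For a variable attenuation, Natterer \cite{natterer} found weighted moment conditions which are necessary. After the transform had been inverted in \cite{ABK,novikov1}, necessary and sufficient conditions of other types were given by Novikov \cite{novikov2} and by Sadiq and Tamasan \cite{ST0}.

For vector fields, Sadiq and Tamasan \cite[Section 4]{ST} describe the range through a Hilbert transform for $A$-analytic maps and a limit condition on the zero-th Fourier mode. Their domain is strictly convex, and their attenuation is positive and of class $C^{2,\alpha}_0$, $\alpha>1/2$. The conditions are necessary for fields in $C_0^{1,\alpha}$, whereas the converse starts from smoother data and yields a field which is only continuous in the open domain. The method was carried over to higher order tensors in \cite{SST,OS}. Assylbekov, Monard and Uhlmann \cite{AMU} treat smooth fields and smooth attenuations on simple surfaces, and parametrize the range by a boundary operator. At lower regularity, Monard \cite{monard} gives injectivity and reconstruction in a disc for continuous attenuations, and Rullg{\aa}rd \cite{rullgard} proves Sobolev estimates under H\"older hypotheses. A sharp $H^{-1/2}$--$L^2$ stability estimate for $C^4$ skew-symmetric matrix attenuations in a disc is due to Bohr and Nickl \cite{BN}.

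In this paper the domain is any bounded convex one. The attenuation is real and has $\beta\ge0$ derivatives in the H\"older sense, where $\beta=0$ means bounded and measurable. It may change sign, vanish on an arbitrary set, and jump at the boundary. For $0\le s<\beta+1/2$ we prove that sums of tensor fields of order at most $m$, $m\ge1$, with coefficients in $H^{s-1/2}$ are mapped \emph{onto} the $H^s$ functions which satisfy a support condition and the moment conditions \eqref{moments}; see Theorem \ref{main}. The exact range of the Doppler transform follows in Theorem \ref{doppler}. It involves one more condition, on the zero-th mode.

Section \ref{suffice} shows when that condition disappears. If the attenuation is nonzero almost everywhere, the moment conditions describe the $L^2$ closure of the Doppler range. If it is regular and has no zeros, the Doppler transform is an isomorphism from a space of type $H(\curl)$ onto the space defined by the moment conditions, and a Helgason--Ludwig theorem holds for smooth compactly supported tensors. In Section \ref{sharp} we show that the bound $s<\beta+1/2$ is optimal for every $\beta$. In particular, the Doppler data of an $L^2$ field need not lie in $H^{1/2}$ when the attenuation is merely continuous. We do not treat complex attenuations, curved metrics, or data outside $L^2$.

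Several tools are borrowed. The integrating factor $e^{-h}$ is that of \cite{natterer,finch,BS}, and the function $U$ in \eqref{GU} is the one in Novikov's inversion formula \cite{novikov1}. Building a transport solution mode by mode, with the lowest modes left free, is the scheme of \cite{ST,SST}. The two steps which are new, to our knowledge, are the estimates for rough attenuations in Proposition \ref{mapping} and the passage from moments to supports in Lemma \ref{exterior}.

Let $\Omega\subset\BR^2$ be a nonempty bounded convex open set and $K=\overline\Omega$. We write $z=x_1+ix_2$, $\theta=(\cos\varphi,\sin\varphi)$, $\theta^\perp=(-\sin\varphi,\cos\varphi)$, $\lambda=e^{i\varphi}$, and
\[
X=\theta\cdot\nabla=\lambda\partial+\lambda^{-1}\dbar,\qquad \partial=\tfrac12(\partial_1-i\partial_2),\quad \dbar=\tfrac12(\partial_1+i\partial_2).
\]
The \emph{modes} of $u(x,\theta)=\sum_n u_n(x)\lambda^n$ are the coefficients $u_n$. We say that $u$ has degree at most $m$ if $u_n=0$ for $|n|>m$. The oriented lines $\{\rho\theta^\perp+t\theta:t\in\BR\}$ form the cylinder $Z=\BR\times\sph$. A function on $Z$ is also regarded as a function of $(x,\theta)$, through $\rho=x\cdot\theta^\perp$.

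Let $\CC^0=L^\infty(\BR^2)$, and for $\beta>0$ let $\CC^\beta=B^\beta_{\infty,\infty}(\BR^2)$ be the H\"older--Zygmund space. \emph{Throughout, $a\in\CC^\beta$ is real and compactly supported.} Its support need not lie in $K$, and any real $a\in L^\infty(\Omega)$, extended by zero, is admissible with $\beta=0$. Set
\[
Da(x,\theta)=\int_0^\infty a(x+t\theta)\,dt,\qquad
R_aq(\rho,\theta)=\int_\BR (qe^{-Da})(\rho\theta^\perp+t\theta,\theta)\,dt,\qquad R=R_0 .
\]
The attenuated Doppler transform is $D_a\bF=R_a(\theta\cdot\bF)$. Let $H\phi(\rho)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{\phi(\rho')}{\rho-\rho'}d\rho'$ and $\Pi_\pm=\frac12(I\pm iH)$, acting in $\rho$. Since $a$ is real, $|e^{\Pi_-Ra}|=e^{Ra/2}$ is bounded above and below. Finally, $H^r_K$ consists of the elements of $H^r(\BR^2)$ supported in $K$, and $H^r(\OO)$ of the restrictions of $H^r(\BR^2)$ to an open set $\OO$.

\begin{definition}
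Let $m\ge0$ be an integer.

(i) $\PP^r_m$ is the space of real $q(x,\theta)$ of degree at most $m$ with all modes in $H^r_K$. The symmetric $m$-tensor fields are those $q$ whose nonzero modes have $n\equiv m\pmod 2$. The elements of $\PP_1^r$ are the sums $f+\theta\cdot\bF$.

(ii) For $s\ge0$, $\NN^s_m$ is the closed subspace of real $g\in H^s(Z)$ which vanish on the lines missing $K$ and satisfy the \emph{moment conditions of order $m$},
\begin{equation}\label{moments}
\int_0^{2\pi}\!\!\int_\BR \rho^{\,j}e^{ik\varphi}\,e^{\frac12(I-iH)Ra}\,g\;d\rho\,d\varphi=0,\qquad j\ge0,\quad k>j+m .
\end{equation}
\end{definition}

For $m=0$ these are Natterer's conditions.

\section{Basic properties of the transform for rough attenuations}

We use the following known facts, valid for all real $r$. For (A) see \cite{RS}; for the others see \cite[Theorem 1.1 and Sections 2--4]{CM}.
\begin{itemize}
\item[(A)] Multiplication by a function in $\CC^\beta$ is bounded on $H^r(\BR^2)$ if $|r|<\beta$ or $r=0$.
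\item[(B)] $C_c^\infty(\Omega)$ is dense in $H^r_K$, and the dual of $H^r_K$ is $H^{-r}(\Omega)$.
\item[(C)] Let $\OO$ be a bounded Lipschitz domain. If $w$ lies in some $H^t(\OO)$ and $\nabla w\in H^r(\OO)$, then $w\in H^{r+1}(\OO)$. Functions in $\bigcap_tH^t(\OO)$ extend smoothly to $\BR^2$.
\item[(D)] Every $w\in H^r_K$ with $\langle w,1\rangle=0$ is the curl of a field in $H^{r+1}_K$. Every curl-free field in $H^r_K$ is the gradient of an element of $H^{r+1}_K$.
\end{itemize}

\begin{proposition}\label{mapping}
Let $|s|<\beta+1/2$.

(i) Multiplication by $e^{\pm\Pi_-Ra}$ is continuous on $H^s_\loc(Z)$.

(ii) For every disc $B$ we have $\|R_af\|_{H^s(Z)}\le C\|f\|_{H^{s-1/2}}$ for $f\in C_c^\infty(B)$.

(iii) The operator $R_a^*\phi(x)=\int_0^{2\pi} e^{-Da(x,\theta)}\phi(x\cdot\theta^\perp,\theta)\,d\varphi$ is continuous from $H^s_\loc(Z)$ to $H^{s+1/2}_\loc(\BR^2)$.
\end{proposition}

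On distributions, $R_a$ is defined by continuity using (ii). Functions of $\theta$ factor out of $R_a$, so (ii) applies to integrands of finite degree.

By a partition of unity in $\theta$ and a rotation, it suffices to consider the lines $\{(t,y+\kappa t):t\in\BR\}$ with $\kappa=\tan\varphi\in(-2,2)$. We use $(y,\kappa)\in\BR^2$ as coordinates. Fix $\psi\in C_c^\infty(-2,2)$, and a real $c\in C_c^\infty(\BR)$ with $c(\kappa)=\sqrt{1+\kappa^2}$ on $[-2,2]$. Fix $L$ so large that $K$, $B$ and the support of $a$ lie in $\{|x|<L\}$. For $b$ vanishing where $|x_1|>L$, put
\[
Pb(y,\kappa)=\int b(t,y+\kappa t)\,dt .
\]
Then $Rb=c\,Pb$ for $|\kappa|\le2$. Since $\rho=y\cos\varphi$, the operator $H$ is the Hilbert transform in $y$. For an interval $I\subset[-L,L]$, we write $1_I$ for the indicator of $\{x_1\in I\}$. Unlabelled norms are $L^2$ norms.

The Fourier transform of $Pb$ in $y$ is $\int\hat b(t,\sigma)e^{i\sigma\kappa t}dt$, where $\hat b$ is the transform in $x_2$. Hence the spectrum of $Pb$ lies in the cone $|\sigma'|\le L|\sigma|$, with $\sigma'$ dual to $\kappa$, and
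\begin{equation}\label{planch}
\big\||\partial_y|^{1/2}Pb\big\|^2=2\pi\|b\|^2 .
\end{equation}
Let $Y_s=L^2(\BR_{x_1};H^{s-1/2}(\BR_{x_2}))$. For every real $s$,
\begin{equation}\label{free}
\|\psi Pb\|_{H^s}\lesssim\|b\|_{Y_s}.
\end{equation}
For the part of $b$ with $|\sigma|\ge1$ this follows from \eqref{planch} and the cone property. For the remaining part, every derivative of $\psi Pb$ is estimated directly by the Cauchy--Schwarz inequality in $t$.

Below, $\mu,\nu\in\{1,2,4,\dots\}$. We decompose $b=\sum b_\nu$ dyadically in the $x_2$-frequency, and $\phi(y,\kappa)=\sum\phi_\mu$ dyadically in the full frequency. Let $\MM$ be the Banach algebra of pointwise multipliers of $H^s(\BR^2)$. By duality it is the same for $s$ and $-s$. Fix $\vartheta\in(0,1/2)$ with $|s|<\beta+\vartheta$.

\begin{lemma}\label{mult}
Let $b$ vanish for $|x_1|>L$.

(i) Suppose that $|b|\le1$ and that the $x_2$-spectrum of $b$ lies in $\nu/2\le|\sigma|\le2\nu$ (in $|\sigma|\le2$ if $\nu=1$). If the spectrum of $\phi$ lies in the disc of radius $2\mu$ about $0$, then
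\[
\|P(b1_I)\,\phi\|\lesssim\min\big\{|I|,\ (|I|\mu/\nu)^{1/2}\big\}\|\phi\| .
\]

(ii) If $b$ is bounded and $\|b_\nu\|_\infty\lesssim\nu^{-\beta}$, then $\|P(b1_I)\|_\MM\lesssim|I|^{1-\vartheta}$.
\end{lemma}

\begin{proof}
(i) The first bound is clear, and it implies the second if $\mu\ge\nu$. Let $\mu<\nu$. By Bernstein's inequality, $b=\partial_2b'$ with $|b'|\lesssim1/\nu$. Let $Q$ be a square of side $1/\mu$ centered at $(y_0,\kappa_0)$. Over $|x_1|\le L$ the lines of $Q$ stay in the strip $|x_2-y_0-\kappa_0x_1|<(1+L)/\mu$. Choose a cutoff $\eta$ equal to $1$ on this strip and supported in its double, with $|\partial_2\eta|\lesssim\mu$. Put $w=\eta b'1_I$. Then $P(b1_I)=P\partial_2w$ on $Q$, and \eqref{planch} gives
\[
\int_Q|P(b1_I)|^2\lesssim\big\||\partial_2|^{1/2}w\big\|^2\le\|w\|\,\|\partial_2w\|\lesssim\frac{|I|}{\mu\nu}.
\]
Tile the plane by such squares and use the Plancherel--P\'olya inequality $\sum_Q\sup_Q|\phi|^2\lesssim\mu^2\|\phi\|^2$.

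(ii) The case $s=0$ is trivial, so let $s>0$. Put $M=P(b1_I)$ and $M_\nu=P(b_\nu1_I)$. As in Bony's paraproduct \cite{bony}, write
\[
M\phi=\sum_\mu\Big(\sum_{\nu\le\mu}M_\nu\Big)\phi_\mu+\sum_\nu M_\nu\sum_{\mu<\nu}\phi_\mu .
\]
The terms of the two series have spectra in discs of radius $C\mu$ and $C\nu$, respectively. For $s>0$, the $H^s$ norm of such a series is bounded by the $\ell^2$ norm of the $L^2$ norms of its terms, weighted by $\mu^s$ or $\nu^s$. Since $|\sum_{\nu\le\mu}M_\nu|\lesssim|I|$, the first series has norm $\lesssim|I|\,\|\phi\|_{H^s}$. For the second, a geometric mean of the two bounds in (i) gives
\[
\nu^s\|M_\nu\phi_\mu\|\lesssim|I|^{1-\vartheta}\nu^{s-\beta}(\mu/\nu)^\vartheta\|\phi_\mu\|\le|I|^{1-\vartheta}(\mu/\nu)^{\beta+\vartheta-s}\,\mu^s\|\phi_\mu\| .
\]
The exponent $\beta+\vartheta-s$ is positive, so Schur's test concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mapping}]
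(i) By Lemma \ref{mult}(ii), $c\,Pa$ belongs to $\MM$, and so do its exponentials. It remains to treat $E=e^{\pm iM/2}$, where $M=c\,HPa=c\,Pb$ and $b$ is the Hilbert transform of $a$ in $x_2$. We have $\|b_\nu\|_\infty\lesssim\nu^{-\beta}$; for $\nu=1$ this uses the compact support of $a$. If $\beta>0$, then $b$ is bounded, so $M\in\MM$ and $E\in\MM$.

If $\beta=0$, then $M$ may be unbounded, but it is real and $|E|=1$. We may assume $0<s<1/2$. Put $M_\nu=c\,Pb_\nu$. Since $\nabla Pb_\nu=P((1,x_1)\partial_2b_\nu)$, Lemma \ref{mult}(i) gives
\[
\|M_\nu\phi_\mu\|+\nu^{-1}\|(\nabla M_\nu)\phi_\mu\|\lesssim\min\{1,\mu/\nu\}^{1/2}\|\phi_\mu\| ,
\]
and the same holds for all translates of $M_\nu$. With $\delta_wM=M(\cdot+w)-M$, it follows for $\mu|w|\le1$ that
\[
\|(\delta_wM)\phi_\mu\|\lesssim\sum_\nu\min\{1,\nu|w|\}\min\{1,\mu/\nu\}^{1/2}\|\phi_\mu\|\lesssim(\mu|w|)^{1/2}\|\phi_\mu\| .
\]
As $|\delta_wE|\le\min\{2,|\delta_wM|\}$, we obtain $\|(\delta_wE)\phi\|\lesssim\sum_\mu\min\{1,\mu|w|\}^{1/2}\|\phi_\mu\|$. Schur's test over dyadic values of $|w|$ yields
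\[
\int\|(\delta_wE)\phi\|^2|w|^{-2-2s}dw\lesssim\|\phi\|^2_{H^s}.
\]
Since $\delta_w(E\phi)=E(\cdot+w)\delta_w\phi+(\delta_wE)\phi$, the description of $H^s$ by differences shows that $E\in\MM$.

(ii) Put $W(t)=\exp(-c\,P(a1_{[t,L]}))$. For $f\in L^2$ supported in $|x_1|\le L$, and $|\kappa|\le2$,
\[
R_af=c\int_{-L}^LW(t)f(t,y+\kappa t)\,dt .
\]
By Lemma \ref{mult}(ii), $\|W(t)\|_\MM\lesssim1$ and $\|W(t)-W(t')\|_\MM\lesssim|t-t'|^{1-\vartheta}$. We estimate the integral in the manner of Young \cite{young}. Divide $[-L,L]$ into $2^j$ equal intervals $I$ with left endpoints $t_I$, and put $S_j=\sum_IW(t_I)\,\psi P(f1_I)$. Since $W$ is Lipschitz in $t$ in the supremum norm, $cS_j\to\psi R_af$ in $L^2$. By \eqref{free} and the Cauchy--Schwarz inequality,
\[
\|S_j-S_{j-1}\|_{H^s}\lesssim2^{-j(1-\vartheta)}\sum_I\|f1_I\|_{Y_s}\le2^{-j(1/2-\vartheta)}\|f\|_{Y_s}.
\]
Summing over $j$, and using \eqref{free} for $S_0$, we get
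\begin{equation}\label{aniso}
\|\psi R_af\|_{H^s}\lesssim\|f\|_{Y_s}.
\end{equation}
If $s\ge1/2$, then $H^{s-1/2}\subset Y_s$ and (ii) follows.

Let $s<1/2$ and $f\in C_c^\infty(B)$. Split $f=f'+f''$, where $\hat f''$ is the restriction of the full Fourier transform of $f$ to $|\xi_1|>4(1+\xi_2^2)^{1/2}$. Take $\chi\in C_c^\infty(\{|x|<L\})$ equal to $1$ on $B$, so that $f=\chi f'+\chi f''$. We have $\|\chi f'\|_{Y_s}\lesssim\|f\|_{H^{s-1/2}}$, so \eqref{aniso} handles the first term. For $|\kappa|\le2$,
\[
f''=(\partial_1+\kappa\partial_2)\sum_{k\ge0}(-\kappa)^kf_k,\qquad f_k=\partial_2^k\partial_1^{-k-1}f'',\qquad \|f_k\|_{H^{s+1/2}}\lesssim4^{-k}\|f\|_{H^{s-1/2}} .
\]
Now $\partial_1+\kappa\partial_2=cX$, and $R_a(X+a)(\chi f_k)=0$ because $XDa=-a$. Therefore
\[
\psi R_a(\chi f'')=-\sum_{k\ge0}(-\kappa)^kc\,\psi R_a\big((X\chi+a\chi)f_k\big).
\]
After localization to the support of $\psi$, multiplication by $\kappa^k$ has norm $O(3^k)$ on $H^s$. So it suffices to bound $\psi R_a(a\chi f_k)$ and $\psi R_a(f_k\nabla\chi)$ in $H^s$ by $C\|f_k\|_{H^{s+1/2}}$. If $s\ge-1/2$, this follows from \eqref{aniso}, because $H^{s+1/2}\subset L^2\subset Y_s$. If $s<-1/2$, then $|s+1/2|<\beta$, and it follows from (A) and statement (ii) for the index $s+1$. Finitely many such steps complete the proof.

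(iii) This is the transpose of (ii) for the index $-s$.
\end{proof}

\section{The integrating factor and the moment conditions}

From now on $0\le s<\beta+1/2$. Define
\[
JQ(x,\theta)=\int_{-\infty}^0Q(x+t\theta,\theta)\,dt,\qquad TQ=JQ-\Pi_+RQ,\qquad h=-Ta=Da-\Pi_-Ra .
\]
The next lemma is well known for regular functions \cite{finch,BS}. We include the proof to fix the signs and to cover rough ones.

\begin{lemma}\label{factor}
Let $Q\in L^2(\BR^2\times\sph)$ have compact support and only modes of index $\ge n$. Then $TQ$ has only modes of index $\ge n+1$. The functions $e^{\pm h}$ are bounded and have only modes of index $\ge0$.
\end{lemma}

\begin{proof}
The operator $T$ commutes with multiplication by $\lambda$. It is continuous from compactly supported $L^2$ functions to $L^2_\loc$. It thus suffices to take $Q=b(x)\in C_c^\infty$ and $n=0$. For $|\zeta|<1$ let $E_\zeta(z)=\zeta/(\pi(z-\zeta^2\bar z))$. Then $(E_\zeta*b)(x)$ is holomorphic in $\zeta$ and vanishes at $\zeta=0$. For $\zeta=r\lambda$ and $z=(t+i\rho)\lambda$,
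\[
E_\zeta(z)=\frac1{\pi i(r+r^{-1})(\rho-i\epsilon t)},\qquad\epsilon=\frac{1-r^2}{1+r^2}.
\]
By the Plemelj formula, $E_\zeta*b$ tends boundedly to $\frac12(Jb-Db)-\frac i2HRb=Tb$ as $r\to1$. This proves the first claim. It follows that $h(x,\cdot)$ lies in the Hardy space of the disc for almost every $x$. Its real part $Da-\frac12Ra$ is bounded on the circle, hence in the disc, which gives the second claim.
\end{proof}

For smooth $q$ supported in $K$, the solution of $(X+a)u=q$ with no incoming radiation is
\[
Sq=e^{Da}J(e^{-Da}q)=Jq-e^{Da}J(e^{-Da}aJq).
\]
On a fixed disc, $J$ acts on such $q$ as a Fourier multiplier of size $O((1+|\theta\cdot\xi|)^{-1})$. Moreover, $\int(1+|\theta\cdot\xi|)^{-2}d\varphi\lesssim(1+|\xi|)^{-1}$. Hence $S$ extends continuously from $\PP_m^{-1/2}$ to $L^2_\loc(\BR^2\times\sph)$. An $L^2_\loc$ solution of $(X+a)u=0$ is a multiple of $e^{Da}$ on almost every line. Consequently
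\begin{equation}\label{unique}
Sq\text{ is the only }L^2_\loc\text{ solution of }(X+a)u=q\text{ which vanishes for }x\cdot\theta<-L .
\end{equation}

Let $g\in H^s(Z)$ vanish on the lines missing $K$. We associate with it the functions
\begin{equation}\label{GU}
G=e^{\Pi_-Ra}g,\qquad U=e^h\,\Pi_+G=e^{Da}e^{-\Pi_-Ra}\,\Pi_+G ,
\end{equation}
and, for $x\notin K$,
\[
u^e(x,\theta)=\begin{cases}e^{Da(x,\theta)}g(x\cdot\theta^\perp,\theta)&\text{if the ray }\{x-t\theta:t>0\}\text{ meets }K,\\ 0&\text{otherwise.}\end{cases}
\]
Both $U$ and $u^e$ are square integrable on bounded sets. They solve $(X+a)u=0$, on $\BR^2$ and outside $K$ respectively. In particular,
\begin{equation}\label{system}
\dbar U_{n+1}+\partial U_{n-1}+aU_n=0,\qquad n\in\mathbb Z.
\end{equation}
Since $2\pi U_n=R_{-a}^*(\lambda^{-n}e^{-\Pi_-Ra}\Pi_+G)$, Proposition \ref{mapping} shows that
\begin{equation}\label{gain}
g\mapsto U_n\ \text{ is continuous from }H^s\text{ to }H^{s+1/2}_\loc(\BR^2).
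\end{equation}

\begin{lemma}\label{necessity}
Let $m\ge0$, $q\in\PP_m^{s-1/2}$ and $g=R_aq$. Then $g\in\NN^s_m$. Moreover, $Sq=u^e$ outside $K$, and $(Sq)_n=U_n$ on $\BR^2$ for $n\le-m$.
\end{lemma}

\begin{proof}
By (B), Proposition \ref{mapping} and the continuity of $S$, we may assume that $q$ is smooth. The identity $Sq=u^e$ outside $K$ then follows from convexity. The function $Q=e^{-h}q$ has only modes of index $\ge-m$, and $G=RQ$. The integral in \eqref{moments} equals $\iint Q\,(x\cdot\theta^\perp)^j\lambda^k\,d\varphi\,dx$. Its integrand has only modes of index $\ge k-j-m>0$, so it vanishes. Finally, $Sq-U=e^hTQ$ has only modes of index $>-m$ by Lemma \ref{factor}.
\end{proof}

The next lemma shows that, outside $K$, the moment conditions alone force the same identity between modes.

\begin{lemma}\label{exterior}
Let $m\ge0$ and $g\in\NN^0_m$. Then $u^e_n=U_n$ outside $K$ for all $n\le-m$.
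\end{lemma}

\begin{proof}
The complement of $K$ is a union of half-planes $V=\{x:x\cdot\omega>\max_{x'\in K}x'\cdot\omega\}$ with $|\omega|=1$. Fix one of them. On $V$ we have $e^{-h}u^e=1_{\{\theta\cdot\omega>0\}}G$. For an integer $l\ge m$, and for $x\in V$ and $\tau>0$, let
\[
\Psi(x,\tau)=\frac1{2\pi i}\int_0^{2\pi}\!\!\int_\BR\frac{\lambda^l\,G(\rho,\theta)}{\rho-x\cdot\theta^\perp+i\tau\,\theta\cdot\omega}\,d\rho\,d\varphi .
\]
The denominator vanishes only for the line through $x$ parallel to $\partial V$, and this line misses $K$. Hence $\Psi$ is real analytic on the connected set $V\times(0,\infty)$.

Regard $\omega$ as a complex number. Multiplied by $2i\lambda$, the denominator becomes
\[
2i\lambda\rho+\lambda^2\,\overline{(z-\tau\omega)}-(z+\tau\omega).
\]
Suppose that $|z+\tau\omega|>|z-\tau\omega|+2L$. This holds on a nonempty open subset of $V\times(0,\infty)$, as one sees by taking $z=\tau\omega$ with $\tau$ large. There the kernel expands in a uniformly convergent series of multiples of
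\[
\lambda^{l+1}\big(2i\lambda\rho+\lambda^2\,\overline{(z-\tau\omega)}\big)^N,\qquad N\ge0 .
\]
These terms contain only monomials $\rho^j\lambda^k$ with $k\ge j+l+1>j+m$. By \eqref{moments}, $\Psi$ vanishes on that open set, and therefore on all of $V\times(0,\infty)$.

Now let $\tau\to0$. The Cauchy integral in $\rho$ converges in $L^2(Z)$, to $\Pi_+G$ where $\theta\cdot\omega<0$ and to $\Pi_+G-G$ where $\theta\cdot\omega>0$. Thus
\[
\int_0^{2\pi}\lambda^l\,e^{-h}(U-u^e)\,d\varphi=0\quad\text{a.e. in }V,\qquad l\ge m .
\]
This says that $e^{-h}(U-u^e)$ has only modes of index $>-m$. By Lemma \ref{factor}, multiplication by $e^h$ preserves this property.
\end{proof}

\section{Range characterization for sums of tensor fields}

Let $m\ge1$. To control the lowest modes up to $\partial K$ we need a regularity statement of Korn type. Sobolev regularity of a function of finite degree refers to its modes.

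\begin{lemma}\label{korn}
Let $\OO$ be a bounded Lipschitz domain and let $p$ have degree at most $m-1$. If $p\in L^2(\OO)$ and $(X+a)p\in H^{s-1/2}(\OO)$, then $p\in H^{s+1/2}(\OO)$.
\end{lemma}

\begin{proof}
Suppose first that $Xp\in H^r(\OO)$, that is, $\partial p_n+\dbar p_{n+2}\in H^r(\OO)$ for all $n$. Iterating, we find
\[
\partial^mp_n-(-1)^m\dbar^{\,m}p_{n+2m}\in H^{r+1-m}(\OO).
\]
If $|n|<m$, then $p_{n\pm2m}=0$, so both $\partial^mp_n$ and $\dbar^{\,m}p_n$ lie in $H^{r+1-m}(\OO)$. Every monomial of degree $2m$ in $\partial,\dbar$ contains $\partial^m$ or $\dbar^{\,m}$. Hence all derivatives of $p_n$ of order $2m$ lie in $H^{r+1-2m}(\OO)$, and (C) gives $p\in H^{r+1}(\OO)$.

Now let $p\in H^t(\OO)$ with $t\ge0$, and put $r=\min\{t,s-1/2\}$. By (A), $ap\in H^r(\OO)$. So $Xp\in H^r(\OO)$, and $p\in H^{r+1}(\OO)$. Starting from $t=0$ we reach $s+1/2$ in finitely many steps.
\end{proof}

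For $g\in\NN^s_m$ define
\[
u^*=2\re\sum_{n\le-m}U_n\lambda^n\in L^2_\loc(\BR^2\times\sph).
\]
Call $p$ \emph{admissible} for $g$ if it is real, has degree at most $m-1$, has modes in $H^{s+1/2}_\loc(\BR^2)$, and satisfies $p_n=u^e_n$ outside $K$ for $|n|<m$.

\begin{theorem}[Range characterization for tensors of order at most $m$]\label{main}
Let $a\in\CC^\beta$ be real and compactly supported, $\beta\ge0$. Let $m\ge1$ and $0\le s<\beta+1/2$.

(i) If $q\in\PP_m^{s-1/2}$, then $R_aq\in\NN^s_m$.

(ii) If $g\in\NN^s_m$, then admissible functions exist. The solutions $q\in\PP_m^{s-1/2}$ of $R_aq=g$ are exactly
\[
q=(X+a)(u^*+p),\qquad p\text{ admissible for }g.
\]

(iii) Consequently $R_a\PP_m^{s-1/2}=\NN^s_m$, the kernel of $R_a$ is $(X+a)\PP_{m-1}^{s+1/2}$, and
\[
\|R_aq\|_{H^s(Z)}\asymp\inf\big\{\|q-(X+a)p\|_{H^{s-1/2}}:p\in\PP_{m-1}^{s+1/2}\big\}.
\]
\end{theorem}

\begin{proof}
(i) This is contained in Lemma \ref{necessity}.

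(ii) By \eqref{system}, the function $q^*=(X+a)u^*$ has degree at most $m$. By \eqref{gain} and (A), its modes lie in $H^{s-1/2}_\loc(\BR^2)$.

Outside $K$ put $p^e=u^e-u^*$. Since $u^e$ is real, Lemma \ref{exterior} gives $p^e=\sum_{|n|<m}u^e_n\lambda^n$. Also $(X+a)p^e=-q^*$ there. Let $B\supset K$ be any open disc. Then $B\setminus K$ is a Lipschitz domain, and $p^e\in H^{s+1/2}(B\setminus K)$ by Lemma \ref{korn}. Extending $p^e$ across $K$ and taking the real part, we obtain an admissible function.

Let $p$ be any admissible function. Put $u=u^*+p$ and $q=(X+a)u$. Then $q$ has degree at most $m$, with modes in $H^{s-1/2}_\loc$. Outside $K$ we have $u=u^e$, so $q=0$ there. Thus $q\in\PP_m^{s-1/2}$, and $u=Sq$ by \eqref{unique}. On the region $x\cdot\theta>L$, the function $u$ equals $g$ by construction and equals $R_aq$ by Lemma \ref{necessity}. Hence $R_aq=g$.

Conversely, let $q\in\PP_m^{s-1/2}$ satisfy $R_aq=g$. By Lemma \ref{necessity}, $p=Sq-u^*$ has degree at most $m-1$ and equals $p^e$ outside $K$. It satisfies $(X+a)p=q-q^*$. Lemma \ref{korn}, applied on discs, shows that $p$ is admissible.

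(iii) For $g=0$ we have $u^*=0$, and the admissible functions are the elements of $\PP_{m-1}^{s+1/2}$. This identifies the kernel. The estimate follows from Proposition \ref{mapping}(ii) and the open mapping theorem.
\end{proof}

\section{Range characterization of the attenuated Doppler transform}

Recall that $U_0$, $U_{-1}$ and $u^e_0$ are given explicitly in terms of $g$ and $a$.

\begin{theorem}[Range characterization of the attenuated Doppler transform]\label{doppler}
Let $a\in\CC^\beta$ be real and compactly supported, $\beta\ge0$, and let $0\le s<\beta+1/2$. A function $g$ is the attenuated Doppler transform of a real field $\bF\in H^{s-1/2}_K$ if and only if

(i) $g\in\NN^s_1$, and

(ii) there is a real $p\in H^{s+1/2}_\loc(\BR^2)$ such that
\begin{equation}\label{zero}
ap=-2\re\partial U_{-1}\ \text{ in }\BR^2,\qquad p=u^e_0\ \text{ outside }K .
\end{equation}
The fields in $H^{s-1/2}_K$ with data $g$ are exactly those given by $F_1+iF_2=2\dbar(p-U_0)$, with $p$ as in (ii).
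\end{theorem}

\begin{proof}
Apply Theorem \ref{main} with $m=1$, and write $(X+a)(u^*+p)=f+\theta\cdot\bF$. The modes of index $0$ and $-1$ give, with the help of \eqref{system},
\begin{equation}\label{pair}
f=2\re\partial U_{-1}+ap,\qquad\tfrac12(F_1+iF_2)=\dbar p+\partial U_{-2}+aU_{-1}=\dbar(p-U_0).
\end{equation}
So \eqref{zero} says precisely that $p$ is admissible and $f=0$.
\end{proof}

\noindent\textbf{Remark.} Condition \eqref{zero} is the counterpart of the limit condition in \cite{ST}, with no division by $a$. The moment conditions take the place of the Hilbert transform conditions there, which express that the negative modes of $e^{-h}u^e$ on $\partial\Omega$ extend inside as an $A$-analytic map. Lemma \ref{exterior} supplies such an extension, namely the negative modes of $\Pi_+G$.

\medskip
\noindent\textbf{Remark.} The same argument covers functions: $g=R_af$ for a real $f\in H^{s-1/2}_K$ if and only if $g\in\NN^s_0$ and $U_0$ is real. Necessity follows from Lemma \ref{necessity} with $m=0$. For sufficiency, Lemma \ref{exterior} with $m=0$ shows that $p=U_0$ is admissible, and \eqref{pair} gives $\bF=0$. Moreover $f=2\re\partial U_{-1}+aU_0$, so $\|f\|_{H^{s-1/2}}\asymp\|R_af\|_{H^s}$ by \eqref{gain}. This extends Novikov's inversion formula and reality condition \cite{novikov1,novikov2} to bounded measurable attenuations.

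\section{When do the moment conditions suffice?}\label{suffice}

All functions and fields in this section are real. We first ask whether the Doppler data obey any $L^2$-continuous linear constraint beyond \eqref{moments}.

\begin{theorem}\label{closure}
Let $a\in L^\infty$ be compactly supported. The closure of $D_aC_c^\infty(\Omega;\BR^2)$ in $L^2(Z)$ equals $\NN^0_1$ if and only if no nonzero $w\in H^{1/2}(\Omega)$ satisfies $aw=0$. In particular, this holds if $a\ne0$ almost everywhere in $\Omega$.
\end{theorem}

\begin{proof}
By (B) we may replace $C_c^\infty(\Omega)$ by $H^{-1/2}_K$. By Theorem \ref{main}, $R_a$ identifies $\NN^0_1$ with the quotient of the pairs $(f,\bF)$ in $H^{-1/2}_K$ by the pairs $(ap,\nabla p)$, $p\in H^{1/2}_K$. So the Doppler data are dense exactly when $aH^{1/2}_K$ is dense in $H^{-1/2}_K$. By (B), the annihilator of $aH^{1/2}_K$ is $\{w\in H^{1/2}(\Omega):aw=0\}$.
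\end{proof}

Condition \eqref{zero} still cannot be omitted from Theorem \ref{doppler}. If $f\in H^{-1/2}_K\setminus L^2$, then $R_af\in\NN^0_1$. But $R_af=D_a\bF$ with $\bF\in H^{-1/2}_K$ would force $f=ap\in L^2$. When one can divide by $a$, a different space of fields removes the condition. Let
\[
H^r_K(\curl)=\{\bF\in H^r_K:\ \curl\bF\in H^r(\BR^2)\},
\]
with the graph norm. The proof below uses the observation of \cite[Section 5]{ST} that $f$ and $-\nabla(f/a)$ have the same data.

\begin{theorem}\label{iso}
Let $a\in\CC^\beta$, $\beta>0$, be compactly supported and have no zero in $K$. If $s\ge0$ and $|s-1/2|<\beta$, then
\[
D_a:H^{s-3/2}_K(\curl)\longrightarrow\NN^s_1
\]
is an isomorphism. In particular, if $\beta>1$, then $\|D_a\bF\|_{H^{3/2}(Z)}\asymp\|\bF\|_{L^2}+\|\curl\bF\|_{L^2}$ on $H^0_K(\curl)$.
\end{theorem}

\begin{proof}
By (A), multiplication by $a$ is an automorphism of $H^{s-1/2}_K$. Since $|s-1|<\beta+1/2$, Proposition \ref{mapping} shows that $D_a$ is continuous from $H^{s-3/2}_K$ to $H^{s-1}(Z)$. By density,
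\[
D_a\nabla p=-R_a(ap),\qquad p\in H^{s-1/2}_K .
\]
By (D), the fields in $H^{s-3/2}_K(\curl)$ are exactly the sums $\bF=\bF'+\nabla p$ with $\bF'$ and $p$ in $H^{s-1/2}_K$. For such a sum,
\[
D_a\bF=R_a(-ap+\theta\cdot\bF').
\]
The integrand on the right runs through all of $\PP_1^{s-1/2}$, so the range is $\NN^s_1$ by Theorem \ref{main}. If $D_a\bF=0$, the same theorem gives $p'\in H^{s+1/2}_K$ with $-ap=ap'$ and $\bF'=\nabla p'$. Then $p'=-p$ and $\bF=0$. The closed graph theorem gives continuity in both directions.
\end{proof}

\begin{theorem}[Helgason--Ludwig theorem with attenuation]\label{smooth}
Let $a\in C_c^\infty(\BR^2)$ have no zero in $\Omega$, and let $m\ge1$. A function $g$ is the attenuated $X$-ray transform of a symmetric $m$-tensor field with coefficients in $C_c^\infty(\Omega)$ if and only if it is smooth, vanishes on all lines missing some compact subset of $\Omega$, and satisfies the moment conditions of order $m$. For $m=1$ the field is unique.
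\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{necessity}. For sufficiency, enlarge the compact set to a compact convex set $K'\subset\Omega$ with interior points. The conditions \eqref{moments} do not involve the domain, so we can run the proof of Theorem \ref{main} for $K'$ and every $s$. The functions $U_n$ are smooth, and by (C) we can choose $p$ smooth. Hence $g=R_aq$, where $q$ is smooth, of degree at most $m$, and supported in $K'$.

Write $q=q'+q''$, where $q'$ contains the modes with $n\equiv m\pmod2$. Then $q''$ has degree at most $m-1$, and
\[
q-(X+a)(q''/a)=q'-X(q''/a)
\]
is a smooth symmetric $m$-tensor field supported in $K'$ with transform $g$. Uniqueness for $m=1$ follows from Theorem \ref{iso}, applied on a compact convex subset of $\Omega$.
\end{proof}

\section{Can the Sobolev index be increased?}\label{sharp}

The necessity parts of Theorems \ref{main} and \ref{doppler} fail at $s=\beta+1/2$, even for positive attenuations.

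\begin{theorem}
For every $\beta\ge0$ there are a continuous, compactly supported $a\in\CC^\beta$, positive on $K$, and a real field $\bF\in H^\beta_K$ such that $D_a\bF\notin H^{\beta+1/2}(Z)$. If $\beta>0$, the field can be taken in $C_c^\infty(\Omega)$.
\end{theorem}

\begin{proof}
After a translation and a dilation we may assume that $\{|x|\le3\}\subset\Omega$. Take a nonzero $\chi\in C_c^\infty(2,3)$ with $\chi\ge0$. For increasing positive integers $N_j$, and $c_j>0$ with $\sum c_j<\infty$, let
\[
a=a_0+b,\qquad b(x)=\chi(|x|)\sum_{j\ge1}c_j\cos(N_j\arg x).
\]
Here $a_0\in C_c^\infty$ is radial and exceeds $\sup|b|$ on $K$. Let $f\ge0$ be radial and supported in $|x|\le1$, and consider the two fields $(f,0)$ and $(0,f)$. For $|\rho|<1$,
\[
D_a(f,0)+iD_a(0,f)=\lambda\,\Phi(\rho)\,e^{-M(\rho,\varphi)} .
\]
Here $\Phi=R_{a_0}f\asymp Rf$ is independent of $\varphi$, and $M$ is the bounded function
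\[
M=\re\sum_jc_j\gamma_j(\rho)e^{iN_j\varphi},\qquad\gamma_j(\rho)=\int_0^\infty\chi\big(\sqrt{\rho^2+t^2}\big)e^{iN_j\arctan(\rho/t)}dt .
\]
We have $t>1$ on the support of the last integrand. For $|\rho|<1/N_j$ the phase is therefore at most $1$ in modulus, and $|\gamma_j(\rho)|$ is bounded below by a positive constant independent of $j$.

Put $s=\beta+1/2$, and suppose that both transforms lie in $H^s(Z)\subset L^2(\BR;H^s(\sph))$. The function $e^{-M}$ takes values in a fixed compact subset of $(0,\infty)$. So the standard estimate for smooth functions of bounded Sobolev functions \cite[Chapter 5]{RS} gives
\[
\|M(\rho,\cdot)\|_{H^s(\sph)}\lesssim1+\|e^{-M(\rho,\cdot)}\|_{H^s(\sph)}\lesssim\|e^{-M(\rho,\cdot)}\|_{H^s(\sph)} .
\]
Multiply by $\Phi(\rho)$, square, and integrate over $|\rho|<1$. By Parseval's identity,
\begin{equation}\label{diverge}
\sum_jc_j^2N_j^{2\beta}\inf_{|\rho|<1/N_j}\Phi(\rho)^2<\infty .
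\end{equation}

If $\beta>0$, take $N_j=2^j$, $c_j=2^{-j\beta}$, and $f$ smooth with $f(0)>0$. Then $a\in\CC^\beta$, and the terms of \eqref{diverge} do not tend to zero.

If $\beta=0$, take $c_j=2^{-j}$ and $f(x)=|x|^{-1}(\log(e/|x|))^{-1}$ for $|x|<1$. Then $f\in L^2$, and $\Phi(\rho)\to\infty$ as $\rho\to0$. Since $\Phi$ does not depend on the $N_j$, we can choose them so that $\Phi\ge2^j$ for $|\rho|<1/N_j$. Then $a$ is continuous, and \eqref{diverge} fails again.

In either case one of the two fields has the stated property.
\end{proof}

\end{document}
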